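\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Quadrirational Yang-Baxter maps beyond the positive quadrant]{Independence preserving quadrirational Yang-Baxter maps beyond the positive quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko{\l}odziejek, Letac, Piccioni and Weso{\l}owski proved that the Yang-Baxter map $H_I^+$, with positive parameters, preserves the independence of two non-Dirac positive random variables only when these have generalized second kind beta laws. We remove positivity from the variables and from the parameters. For every quadrirational map of subclass $[2:2]$ with complex parameters, and for the degenerations given by a conic and a pair of lines, we find all laws on the Riemann sphere, not charging the singular values of the map, for which independence is preserved. No density is assumed. The solutions are two-point laws and explicit families carried by an arc, by a whole circle or by the whole sphere. For subclass $[2:2]$ the laws charging singular values are classified as well. The proof uses two independent copies of the pair: their joint law is invariant under a translation along a family of elliptic curves, and this forces a first order differential equation.
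\end{abstract}

\maketitle

\section{Preliminaries}

A map $F$ is called independence preserving (IP) if, for some independent non-Dirac random variables $X$ and $Y$, the components of $(U,V)=F(X,Y)$ are independent too. One then asks for all laws with this property. The prototypes are the Kac-Bernstein theorem for $(x+y,x-y)$ and the Lukacs theorem for $(x+y,x/y)$. The question has returned through the invariant measures of discrete integrable systems \cite{CS}.

Sasada and Uozumi \cite{SU} found that the subtraction-free quadrirational Yang-Baxter maps of \cite{PSTV} are IP on $(0,\infty)^2$. The most general of these maps is the involution $H_I^+$,
\begin{equation}\label{Fab}
F^{(\alpha,\beta)}(x,y)=\left(\frac y\alpha\,\frac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\ \frac x\beta\,\frac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\right).
\end{equation}
Given $a$ and $b$, put
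\[
\psi_{\nu,\gamma}(w)=w^{b+\nu-1}(1+\gamma w)^{-a-\nu}(1+w)^{\nu-b}.
\]
The law on $(0,\infty)$ with density proportional to $\psi_{\nu,\gamma}$ is the generalized second kind beta law $\mathrm{GB}_{II}(\nu,a,b;\gamma)$. In the following theorem sufficiency comes from \cite{SU}, and necessity is the main result of \cite{KLPW}.

\begin{theorem}[\cite{SU,KLPW}]\label{old}
Let $\alpha\ne\beta$ be positive, and let $X,Y$ be independent, positive and non-Dirac. The components of $F^{(\alpha,\beta)}(X,Y)$ are independent if and only if $X\sim\mathrm{GB}_{II}(\lambda,a,b;\alpha)$ and $Y\sim\mathrm{GB}_{II}(-\lambda,a,b;\beta)$ with $|\lambda|<\min\{a,b\}$.
\end{theorem}

The parallel characterizations of the Kummer and generalized inverse Gaussian (GIG) laws are in \cite{KW,LW}. Gyotoku \cite{G} recovered all three by web geometry for laws with positive continuous densities, and under this assumption treated \eqref{Fab} on three further rectangles. In all these results a product of intervals is prescribed in advance. Our aim is to prescribe nothing of the kind.

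We begin with real variables. Put
\[
(x^{(1)},\dots,x^{(4)})=(0,\infty,-1,-1/\alpha),\qquad (y^{(1)},\dots,y^{(4)})=(-1,-1/\beta,0,\infty).
\]
A component $I$ of $\R\P^1\setminus\{x^{(1)},\dots,x^{(4)}\}$ and a component $J$ of $\R\P^1\setminus\{y^{(1)},\dots,y^{(4)}\}$ are \emph{matched} if their endpoints are $x^{(i)},x^{(j)}$ and $y^{(k)},y^{(l)}$ with $\{i,j,k,l\}=\{1,2,3,4\}$.

\begin{theorem}\label{real}
Let $\alpha\ne\beta$ be non-zero real numbers. Let $X,Y$ be independent real random variables with $X(1+X)(1+\alpha X)\ne0$ and $Y(1+Y)(1+\beta Y)\ne0$ a.s. The ($\R\P^1$-valued) components of $F^{(\alpha,\beta)}(X,Y)$ are independent if and only if one of the following holds.
\begin{enumerate}
\item[(i)] For some non-zero $(c_1,c_2,c_3)\in\R^3$, almost surely
\begin{align*}
c_1(1+\alpha X)+c_2(1+X)-c_3X(1+\alpha X)&=0,\\
c_1(1+\beta Y)-c_2Y(1+\beta Y)+c_3(1+Y)&=0.
\end{align*}
\item[(ii)] $X$ and $Y$ have densities proportional to $|\psi_{\lambda,\alpha}|\mathbf 1_I$ and $|\psi_{-\lambda,\beta}|\mathbf 1_J$, where $I,J$ are matched and $a,b,\lambda$ are any reals making these functions integrable.
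\item[(iii)] $X$ and $Y$ have densities proportional to $|\psi_{\lambda,\alpha}|$ and $|\psi_{-\lambda,\beta}|$ on the whole of $\R$, where $a\pm\lambda,\,b\pm\lambda\in(0,1)$, and in addition $a+b<1$ if $1\in\{\alpha,\beta\}$.
\end{enumerate}
\end{theorem}

For example, when $(\alpha,\beta)=(2,3)$, case (i) allows arbitrary laws on $\{1,-13/20\}$ and $\{1,-14/27\}$.

Theorem \ref{real} is a special case of a statement about conics. Let $Q_1=\{q_1=0\}$ be a smooth conic in $\C\P^2$. Let $Q_2=\{q_2=0\}\neq Q_1$ be a smooth conic or a pair of distinct lines meeting at a point $o$. Put $C_X=C_U=Q_1$. Put $C_Y=C_V=Q_2$ in the smooth case, and otherwise let $C_Y,C_V$ be the two lines. Let $\Sigma$ be the finite set of singular points of $Q_1\cup Q_2$, and call all other points \emph{regular}. The line through $x\in C_X$ and $y\in C_Y$ meets $Q_1$ again at $u\in C_U$ and $Q_2$ again at $v\in C_V$. We set
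\[
F(x,y)=(u,v).
\]
By Adler, Bobenko and Suris \cite[Theorem 1 and Section 2]{ABS}, every quadrirational map of subclass $[2:2]$ arises in this way from two smooth conics, up to M\"obius changes of the four variables. The map \eqref{Fab} with $1\in\{\alpha,\beta\}$ requires a pair of lines.

For $W\in\{X,Y,U,V\}$, let $q$ be the form among $q_1,q_2$ that vanishes on $C_W$, and let $\tilde q$ be the other one. Parametrize $C_W$ by $w\in\C\P^1$, through a vector $\bw(w)\in\C^3$ of polynomials of degree at most two with
\begin{equation}\label{norm}
\bw\times\partial\bw=\nabla q(\bw),\qquad \partial=d/dw.
\end{equation}
The binary quartic $P_W(w)=\tilde q(\bw(w))$ vanishes exactly on $C_W\cap\Sigma$. For a linear form $r$ on $\C^3$ define the multivalued functions
\[
\varphi_W(w)=P_W(w)^{-1/2}\exp\left(\varepsilon_W\int^w\frac{r(\bw)}{P_W}\,dw\right),\qquad \varepsilon_X=\varepsilon_Y=1,\quad\varepsilon_U=\varepsilon_V=-1.
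\]
A \emph{real frame} is a choice of projective coordinates, of $q_1,q_2$ and of the four parametrizations in which all of them are real. The real points of $C_W$ then form a circle $K_W$, and the components of $K_W\setminus\Sigma$ are called \emph{arcs}. We write $\mu_W$ for the law of $W$.

\begin{theorem}\label{main}
Let $X\in C_X\setminus\Sigma$ and $Y\in C_Y\setminus\Sigma$ be independent, and let $(U,V)=F(X,Y)$. Then $U$ and $V$ are independent if and only if one of the following holds.
\begin{enumerate}
\item[(A)] The line through $X$ and $Y$ is almost surely constant.
\item[(B)] For some real frame, real $r$ and arcs with $F(I_X\times I_Y)=I_U\times I_V$, we have $\mu_W\propto|\varphi_W|\,|dw|$ on $I_W$, for $W=X,Y$.
\item[(C)] For some real frame and real $r$, we have $\mu_W\propto|\varphi_W|\,|dw|$ on the whole circle $K_W$, for $W=X,Y$.
\item[(D)] For some $r$, we have $\mu_W\propto|\varphi_W|^2\,d^2w$ on the whole sphere $C_W$, for $W=X,Y$.
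\end{enumerate}
In \textup{(B)}, \textup{(C)} and \textup{(D)} it is required that the four functions $|\varphi_W|$ be single-valued, respectively on $I_W$, on a complex neighbourhood of $K_W$ with $\Sigma$ removed, and on $C_W\setminus\Sigma$. The same formulas then give the laws of $U$ and $V$.
\end{theorem}

Section \ref{abel} proves sufficiency. Section \ref{disc} settles necessity for discrete laws, and Section \ref{proof} for all others. In Section \ref{special} we deduce Theorems \ref{real} and \ref{old}, go through the five families of subclass $[2:2]$, and remove for these families the assumption that $X$ and $Y$ avoid $\Sigma$.

\section{Abelian differentials on a pair of conics}\label{abel}

The word \emph{general} will mean ``outside a proper algebraic subset''. For regular $y\in Q_2$, the lines through $y$ cut out a M\"obius involution $\iota_y$ of $Q_1$. For regular $x\in Q_1$, the lines through $x$ give a M\"obius map $\jmath_x\colon C_Y\to C_V$. Thus
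\[
u=\iota_y(x),\qquad x=\iota_v(u),\qquad v=\jmath_x(y),\qquad y=\jmath_u^{-1}(v).
\]
When one of $x,y$ is fixed at a regular point, both $u$ and $v$ are non-constant rational functions of the other. The inverse of $F$ is a map of the same kind, with $C_Y$ and $C_V$ exchanged. If $Q_2$ is smooth, the two conics play symmetric roles. We write $\pi_p$ for projection from a point $p\in\Sigma$, from one of the curves $C_W$ to another.

The normalization \eqref{norm} is always possible. On a smooth conic both sides represent the tangent line by polynomials of degree at most two, so it suffices to rescale $\bw$. If $q=\eta\tilde\eta$ and $C_W=\{\eta=0\}$, take a linear parametrization $\bw_0$ with $\bw_0\times\partial\bw_0=\nabla\eta$, and put $\bw=\tilde\eta(\bw_0)\bw_0$. The forms $\bw\,dw/P_W$ and $dw^2/P_W$ do not depend on the coordinate $w$. Hence the family of forms $\varphi_W\,dw$, taken up to constants, depends only on the curves.

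The first identity below is Abel's theorem for the quartic $Q_1\cup Q_2$.

\begin{lemma}\label{ident}
If $(u,v)=F(x,y)$, then
\begin{gather}
\frac{\bx\,dx}{P_X}+\frac{\by\,dy}{P_Y}+\frac{\bu\,du}{P_U}+\frac{\bv\,dv}{P_V}=0,\label{ab}\\
\frac{(dx\wedge dy)^2}{P_XP_Y}=\frac{(du\wedge dv)^2}{P_UP_V}.\label{jac}
\end{gather}
\end{lemma}

\begin{proof}
Represent the general line $xy$ by $\ell\in\C^3$. On the plane $\Pi=\{z:\ell\cdot z=0\}$ define $[z,z']$ by $z\times z'=[z,z']\ell$. The linear map $A_iz=\ell\times\nabla q_i(z)$ is the product of an antisymmetric and a symmetric matrix, so it is traceless. It takes values in $\Pi$, and $[z,A_iz]=2q_i(z)$ on $\Pi$.

By \eqref{norm}, $\bx,\bu$ are eigenvectors of $A_1$ and $\by,\bv$ are eigenvectors of $A_2$, the eigenvalue of $\bw$ being $\ell\cdot\partial\bw$. These four eigenvalues are therefore of the form $s_1,-s_1,s_2,-s_2$, and on $\Pi$
\[
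q_1(z)=s_1\frac{[z,\bx][z,\bu]}{[\bx,\bu]},\qquad q_2(z)=s_2\frac{[z,\by][z,\bv]}{[\by,\bv]}.
\]
Differentiating $\ell\cdot\bw=0$ gives $dw=-(d\ell\cdot\bw)/(\ell\cdot\partial\bw)$. For each of the four points it follows that
\[
\frac{dw}{P_W}=-\frac{[\bx,\bu][\by,\bv]}{s_1s_2}\ \frac{d\ell\cdot\bw}{\prod_{\bw'\ne\bw}[\bw,\bw']},
\]
the product being over the other three points. By Lagrange interpolation, $\sum_{\bw}\chi(\bw)/\prod_{\bw'\ne\bw}[\bw,\bw']=0$ for every quadratic form $\chi$ on $\Pi$. This proves \eqref{ab}. The same formulas give
\[
\frac{dx\wedge dy}{du\wedge dv}=\frac{[\bx,\by]}{[\bu,\bv]},\qquad \frac{P_XP_Y}{P_UP_V}=\frac{[\bx,\by]^2}{[\bu,\bv]^2},
\]
whence \eqref{jac}.
\end{proof}

Consequently, for any branches, the ratio
\begin{equation}\label{ratio}
\frac{|\varphi_X(x)\varphi_Y(y)|}{|\varphi_U(u)\varphi_V(v)|\,|u_xv_y-u_yv_x|}
\end{equation}
is locally constant off an algebraic curve. We also note that, in a common coordinate,
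\begin{equation}\label{dual}
\varphi_X\varphi_U\propto1/P_X,\qquad\text{and}\qquad \varphi_Y\varphi_V\propto1/P_Y\ \text{ if $Q_2$ is smooth}.
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
In case (A), $U$ is a function of $X$ and $V$ is a function of $Y$. In the other cases it suffices, by a change of variables, to show that \eqref{ratio} is almost everywhere equal to one constant. A complex curve does not disconnect a complex ball. So \eqref{ratio} is constant, off a curve, near every point at which $F$ is holomorphic. There are only finitely many other points, and their removal does not disconnect $I_X\times I_Y$, $K_X\times K_Y$ or $C_X\times C_Y$.
\end{proof}

\section{The discrete case}\label{disc}

In this section and the next, $X,Y$ are regular and independent, and $U,V$ are independent.

If the line $XY$ passes through $p\in\Sigma$, then $U=V=p$. So the independent events $\{U=p\}$ and $\{V=p\}$ coincide, and their probability is $0$ or $1$. In the latter case $X$ and $Y$ determine each other, so they are constant and (A) holds. We may therefore assume that \emph{all four variables are regular}.

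\begin{proposition}\label{atoms}
If the four laws are purely atomic, then \textup{(A)} holds.
\end{proposition}

\begin{proof}
If $X$ is constant, then $V$ determines $U$. So $U$ is constant, and so is the line. The same applies if $Y$ is constant. Assume that neither is constant. Let $A$ be the set of atoms of $\mu_X+\mu_U$, and $B$ that of $\mu_Y+\mu_V$. We have
\[
\mu_U=\sum_y\mu_Y(y)\,(\iota_y)_*\mu_X,\qquad \mu_X=\sum_v\mu_V(v)\,(\iota_v)_*\mu_U .
\]
Hence $\mu_X$ and $\mu_U$ have the same $\ell^2$ norm. By strict convexity of that norm, every $\iota_z$ with $z\in B$ exchanges $\mu_X$ and $\mu_U$.

Suppose that $A=\{x_1,x_2\}$. A point of $B$ either lies on the line $x_1x_2$ or is the intersection $z_0$ of the tangents to $Q_1$ at $x_1$ and $x_2$. If $z_0$ were an atom of $Y$, then $\jmath_{x_i}(z_0)\in B$ would lie on the tangent $x_iz_0$ and differ from $x_i$, so it would equal $z_0$. Both tangents would then touch $Q_2$ at the regular point $z_0$, which is impossible. So $Y$ lies on $x_1x_2$, and (A) holds. If $Q_2$ is smooth and $|B|=2$, then (A) holds by symmetry.

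Now let $|A|\ge3$. The group $G$ of M\"obius maps preserving $\mu_X+\mu_U$ is finite, since it permutes a finite set of at least three atoms. Suppose that a line through $x\in A$ meets $Q_2$ in distinct points $y,v\in B$. Then $\iota_v\iota_y$ is a non-trivial element of $G$, and its fixed points are the intersections of that line with $Q_1$. The stabilizer of $x$ in $G$ is cyclic, so its non-trivial elements have the same two fixed points. Hence there is at most one such line through $x$.

If $Q_2$ is a pair of lines, this makes $Y$ constant, a contradiction. If $Q_2$ is smooth, then by symmetry the distinct involutions $\jmath_x$, $x\in A$, preserve $B$. Each has at most one $2$-cycle and at most two fixed points in $B$, so $|B|\le4$.

If $|B|=3$, these involutions are the three transpositions of $B$. All of them exchange the two fixed points of a $3$-cycle. So three points of $Q_1$ are collinear, which is absurd. If $|B|=4$, each involution fixes two points of $B$, and this pair is harmonic to the other pair. Four points split into harmonic pairs in at most one way. This leaves only two involutions, contradicting $|A|\ge3$.
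\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Overview of the proof}
The transforms of \cite{KLPW} are expectations of functions that are bounded on $(0,\infty)$ but have poles elsewhere. We use a symmetry argument instead.
\begin{enumerate}
\item Subsections \ref{tri} and \ref{frame}: non-discrete laws either charge no real-analytic curve, or live on the circles of one real frame.
\item Subsection \ref{ell}: two independent copies of $(X,Y)$ have a law invariant under two involutions, whose product is a translation along elliptic curves.
\item Subsection \ref{flow}: equidistribution turns this into invariance under an explicit vector field.
\item Subsection \ref{ode}: the result is a first order equation for each law, with solution $\varphi_W$.
\item Subsections \ref{supp} and \ref{end}: in the real case, the constants of integration on the various arcs are matched.
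\end{enumerate}
The use of orbit closures in genus one fibres to regularize invariant measures is borrowed from the dynamics of surface automorphisms \cite{C,CD}. The relevance of abelian relations and of Bol's bound to IP maps was discovered in \cite{G}.

\subsection{A trichotomy}\label{tri}
By an \emph{analytic curve} in $C_W$ we mean a set $\chi^{-1}((-1,1))$, where $\chi$ is a holomorphic chart onto the unit disc.

\begin{lemma}\label{01}
Either all four laws are purely atomic, or all are non-atomic and carried by countably many analytic curves, or none of them charges an analytic curve.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be either the class of countable sets or the class of Borel sets covered by countably many analytic curves. It is stable under countable unions and under preimages by non-constant rational maps. Let $t_W$ be the maximum of $\mu_W$ on $\mathcal N$, attained at $N_W$. By Fubini's theorem, $U\in N_U$ implies almost surely that $X\in N_X$ and $Y\in N_Y$. The same holds for $V$, and for $F^{-1}$. Thus $t_U,t_V\le t_Xt_Y$ and $t_X,t_Y\le t_Ut_V$. So the four numbers are all $0$ or all $1$.
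\end{proof}

By Proposition \ref{atoms} we may assume from now on that the laws are non-atomic. By Fubini's theorem, products of them then vanish on proper algebraic subsets. We call the second alternative of Lemma \ref{01} the \emph{real case} and the third the \emph{planar case}.

\subsection{Construction of a real frame}\label{frame}

\begin{lemma}
In the real case there is a real frame in which $W\in K_W$ almost surely for all four $W$.
\end{lemma}

\begin{proof}
Fix countably many analytic curves carrying the four laws. On a product $\Gamma_X\times\Gamma_Y$ of two such curves, a non-trivial real-analytic equation defines a null set. Hence almost every point $m=(x,y)$ has the following property: there are curves $\Gamma_W$ of our collection, through $x,y,u,v$, such that $F$ maps a neighbourhood of $m$ in $\Gamma_X\times\Gamma_Y$ into $\Gamma_U\times\Gamma_V$. In the corresponding charts $F$ has real Taylor coefficients. Moreover $dx,dy,du,dv$ are pairwise independent at almost every $m$.

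Consider the quadruples of germs of holomorphic one-variable $1$-forms with $\eta_X(x)+\eta_Y(y)+\eta_U(u)+\eta_V(v)=0$ near $m$. By Bol's bound \cite{BB,PP} they form a space of dimension at most three. By \eqref{ab}, this space consists exactly of the quadruples $(r(\bw)\,dw/P_W)_W$. It is stable under conjugation of Taylor coefficients, so it has a basis with real coefficients, given by linear forms $r_1,r_2,r_3$. In the projective coordinates $(r_1:r_2:r_3)$ the four curves $\Gamma_W$ consist of real points. Let $\kappa$ be complex conjugation in these coordinates. It preserves each $C_W$.

Two distinct conjugations have only finitely many common fixed points on $Q_1$. So $\kappa$ is determined by $\Gamma_X$, and only countably many conjugations occur. Almost surely exactly one of them fixes $X$, exactly one fixes $U$, these two coincide, and this conjugation fixes $Y$ and $V$.

If $\kappa$ occurs with positive probability, the two independence assumptions show that it fixes $Y$ and $V$ almost surely. Two such conjugations therefore agree on $C_Y\cup C_V=Q_2$, and so they are equal. Each $C_W$ has infinitely many points fixed by this single conjugation, so $q_1,q_2$ and the parametrizations can be chosen real.
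\end{proof}

\subsection{Two copies and an elliptic fibration}\label{ell}
Let $N=(C_X\times C_Y)^2$, with points $n=(m,m')=(x,y,x',y')$, and let $\mathbf P=(\mu_X\otimes\mu_Y)^{\otimes2}$. Then $(u,v,u',v')=(F(m),F(m'))$ is a second birational coordinate system on $N$. Let $\sigma_1$ exchange $y$ and $y'$ in the first system, and let $\sigma_2$ exchange $v$ and $v'$ in the second. The two independence assumptions imply that $\sigma_1$, $\sigma_2$ and $\tau=\sigma_2\sigma_1$ preserve $\mathbf P$.

\begin{proposition}\label{fib}
There is an algebraic family of smooth genus one curves $E\subset C_X\times C_Y$, over a smooth irreducible base $\mathcal B$ and with non-constant $j$-invariant, with the following properties.
\begin{enumerate}
\item[(a)] There is a birational morphism $e$ from $\mathcal E=\{(E,m):E\in\mathcal B,\ m\in E\}$ to $N$, of the form $e(E,m)=(m,m')$.
\item[(b)] Under $e$, the maps $\sigma_1$ and $\tau$ become automorphisms of each $E$. In a flat coordinate they read $z\mapsto c-z$ and $z\mapsto z+t(E)$, and the section $t$ is not torsion.
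\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $\tau$ has infinite order.} A general point $(m,m)$ is fixed by $\tau$. On tangent vectors $(\delta,-\delta)$ the derivative of $\tau$ is $J^{-1}DJD$, where $D=\mathrm{diag}(1,-1)$ and $J$ is the Jacobian matrix of $F$. Its trace is
\[
2\,\frac{1+k}{1-k},\qquad k=\frac{u_yv_x}{u_xv_y}.
\]
The rational function $k$ is not identically zero, but it vanishes when the line $xy$ is a general tangent to $Q_1$. So the trace is unbounded, and $\tau$ cannot have finite order.

\emph{Step 2: an invariant curve.} For general $n$, let $\ell,\ell',\xi,\tilde\xi,\eta,\tilde\eta$ be linear forms defining the lines $xy$, $x'y'$, $xx'$, $uu'$, $yy'$, $vv'$. Conics through four points in general position form a pencil. So, as in the proof of the Yang-Baxter property in \cite[Section 2]{ABS}, after scaling
\[
q_1=\ell\ell'-\xi\tilde\xi,\qquad q_2=\epsilon\,\ell\ell'-\eta\tilde\eta .
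\]
Here $\epsilon=0$ exactly when $Q_2$ is a pair of lines. Let $f$ and $g$ be the restrictions of $H=\tilde\xi\tilde\eta/(\ell\ell')$ to $C_X$ and $C_Y$. Then $f=\tilde\eta/\xi$, and $g=\epsilon\tilde\xi/\eta$ if $\epsilon\ne0$. Both functions have degree two, with simple poles at $x,x'$ and at $y,y'$ respectively. Put
\[
E_n=\{(x'',y'')\in C_X\times C_Y:\ f(x'')=g(y'')\}.
\]
This curve has bidegree $(2,2)$ and contains $(x,y)$, $(x,y')$, $(x',y)$ and $(x',y')$.

The function $H$ is a parameter of the pencil of conics through $u,v,u',v'$. Hence $E_n$ depends only on the set of these points, and $E_{\sigma_2n}=E_n$.

The map $\sigma_1$ replaces $\ell\ell'$ by another member $\Lambda=\ell\ell'+s\xi\eta$ of the pencil through $x,y,x',y'$. Since
\[
q_1=\Lambda-\xi(\tilde\xi+s\eta),\qquad q_2=\epsilon\Lambda-\eta(\tilde\eta+\epsilon s\xi),
\]
it replaces $H$ by $(\tilde\xi+s\eta)(\tilde\eta+\epsilon s\xi)/\Lambda$. This function restricts to $f+\epsilon s$ on $C_X$ and to $g+\epsilon s$ on $C_Y$; for $\epsilon=0$ use $C_Y=\{\eta=0\}$. Hence $E_{\sigma_1n}=E_n$.

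\emph{Step 3: smoothness and the $j$-invariant.} The curve $E_n$ is smooth, of genus one, when $f$ and $g$ have no common critical value. It is then an unramified double cover of the genus one curve branched over the four critical values.

Fix general $x,y,y'$ and let $x'\to u$. The lines $\tilde\xi$ and $\ell'$ have the same limit. So, suitably scaled, $H$ tends to a parameter $H_0=\tilde\eta_0/\ell$ of the pencil of lines through $v$. The critical values of $f$ tend to the two distinct values of $H_0$ on the tangents from $v$ to $Q_1$.

The restriction $g_0$ of $H_0$ to $C_Y$ has degree one. Write $g=R/R_0$, where $R_0$ is a fixed quadratic with roots $y,y'$. Then the quadratic $R$ tends to $g_0R_0$. The quadratic $(g_0-s)R_0$ has a double root only for $s=g_0(y')$, so both critical values of $g$ tend to $g_0(y')$. For general $y'$ the line $vy'$ is not tangent to $Q_1$, so this limit differs from the previous two.

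Thus the general $E_n$ is smooth and the cross-ratio of the four critical values degenerates. Therefore $j(E_n)$ is not constant.

\emph{Step 4: conclusion.} Let $\mathcal B$ be a smooth Zariski open subset, consisting of smooth curves, of the closure of the image of the rational map $n\mapsto E_n$. Define $e(E,(x,y))=(x,y,x',y')$, where $(x',y)$ and $(x,y')$ are the second points of $E$ on the horizontal and vertical lines through $(x,y)$. Then $e(E_n,m)=n$ for general $n$.

The map $\tau$ has infinite order and preserves the fibres of $n\mapsto E_n$, so these fibres are not finite. Hence $\dim\mathcal B\le3$ and $\dim\mathcal E\le4$, and $e$ is birational.

After shrinking $\mathcal B$, both $\sigma_i$ act as automorphisms of every $E$. The map $\sigma_1$ is the deck involution of $E\to C_X$, so it reads $z\mapsto c-z$. The involution $\sigma_2$ reads $z\mapsto c'\pm z$, and the plus sign would give $\tau^2=\mathrm{id}$. So $\tau$ is a translation, and it is not torsion by Step 1.
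\end{proof}

\begin{lemma}\label{dense}
For $\mathbf P$-almost every $n$ the element $t(E_n)$ has infinite order. In the planar case it almost surely generates a dense subgroup.
\end{lemma}

\begin{proof}
Each equation $\tau^kn=n$, $k\geq 1$, defines a proper algebraic subset, which gives the first claim.

Locally on $\mathcal B$ write $t=b_1\varpi_1+b_2\varpi_2$, with holomorphic periods $\varpi_i$ and real-analytic real functions $b_i$. We use Manin's theorem \cite{M} (see \cite{CDMZ} for this language): if $j$ is non-constant and $(b_1,b_2)$ is constant on a non-empty open set, then $t$ is torsion. Indeed, by analytic continuation such a section gives a point of $(\R/\Z)^2$ fixed by the monodromy group, which has finite index in $\mathrm{SL}_2(\Z)$.

Suppose that $k_1b_1+k_2b_2$ is constant on an open set, for some $(k_1,k_2)\in\Z^2\setminus\{0\}$. After a change of basis, $b_2$ is constant. Then $b_1=(t-b_2\varpi_2)/\varpi_1$ is holomorphic and real, hence constant, contradicting Manin's theorem.

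By Kronecker's theorem, the general points $n$ for which $\Z\,t(E_n)$ is not dense are therefore covered by countably many zero sets of non-trivial real-analytic functions on products of discs. In one disc such a zero set is covered by countably many analytic curves. So in the planar case these sets are $\mathbf P$-null, by Fubini's theorem.
\end{proof}

\subsection{Invariance under a vector field}\label{flow}
Write $(w_1,\dots,w_4)=(x,y,x',y')$, with corresponding $\bw_j$, $P_j$ and $\partial_j$. Define, up to sign,
\[
Z=\det\begin{pmatrix}P_1^{-1/2}\bw_1&\cdots&P_4^{-1/2}\bw_4\\ P_1^{1/2}\partial_1&\cdots&P_4^{1/2}\partial_4\end{pmatrix}.
\]
This $4\times4$ determinant is expanded along the last row, with the coefficients on the left. It does not depend on the coordinates $w_j$. In the planar case $\partial_j$ is the Wirtinger derivative, and in the real case it is the derivative along the circle. A \emph{test function} on $C_W$ (on $K_W$ in the real case) is a smooth function supported in a small disc (interval) of regular points, on which a branch of $P_W^{1/2}$ is chosen.

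\begin{lemma}\label{Zinv}
If $\phi=\prod_{j=1}^4\phi_j(w_j)$ is a product of test functions, then $\int Z\phi\,d\mathbf P=0$.
\end{lemma}

\begin{proof}
Put
\[
\Psi=(\Psi_1,\Psi_2,\Psi_3)=\sum_j\frac{\bw_j\,dw_j}{P_j},\qquad \Omega=\frac{dw_1\wedge\dots\wedge dw_4}{(P_1P_2P_3P_4)^{1/2}}.
\]
Clearly $\sigma_1$ preserves $\Psi$ and $\pm\Omega$, and by Lemma \ref{ident} so does $\sigma_2$. The contraction of $\Omega$ with $Z$ is $\pm\Psi_1\wedge\Psi_2\wedge\Psi_3$. So both involutions preserve $\pm Z$, and $Z$ spans the kernel of $\Psi$ at a general point.

Let $E$ be a general fibre with $t(E)$ of infinite order. A rational function on $E$ invariant under translation by $t(E)$ is constant. Hence the pull-back of $\Psi$ to $E$ is a constant vector times $dz$. It is invariant under $z\mapsto c-z$, so it vanishes. Thus $Z$ is tangent to the embedded curve $e(E)$, say $Z=\zeta\,\partial_z$.

The function $\zeta^2$ is rational and invariant, hence constant. So $\zeta$ is locally constant above the support of $\phi$, and
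\begin{equation}\label{exact}
(Z\phi)\circ e=\partial_z\big(\zeta\cdot\phi\circ e\big).
\end{equation}

By Weyl's theorem, for almost every $n$ the orbit $(\tau^kn)_{k\geq0}$ is equidistributed in a coset of the closure of $\Z\,t(E_n)$. By Lemma \ref{dense}, in the planar case this coset is all of $E_n$. In the real case the coset is infinite and consists of real points. It is then a finite union of parallel circles, along which we may take $dz$ to be real.

In both cases \eqref{exact} has integral zero over the coset. So the averages of the bounded function $Z\phi$ along the orbit tend to zero almost surely. Since $\tau$ preserves $\mathbf P$, dominated convergence finishes the proof.
\end{proof}

\subsection{A first order differential equation}\label{ode}

\begin{proposition}\label{local}
There is a linear form $r$ such that, for all four $W$ and near every regular point, $\mu_W=c_W|\varphi_W|^2\,d^2w$ in the planar case and $\mu_W=c_W|\varphi_W|\,|dw|$ in the real case, with locally constant $c_W\ge0$. In the real case $r$ is real.
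\end{proposition}

\begin{proof}
For a test function $\phi$ put
\[
\Theta_W(\phi)=\left(\int P_W^{-1/2}\,\bw\,\phi\,d\mu_W,\ \int P_W^{1/2}\,\partial\phi\,d\mu_W\right)\in\C^3\times\C .
\]
Let $\mathcal X$ and $\mathcal Y$ be the spans of the vectors $\Theta_X(\phi)$ and $\Theta_Y(\phi)$. By Lemma \ref{Zinv} and multilinearity, any two vectors of $\mathcal X$ and any two vectors of $\mathcal Y$ are together linearly dependent.

Since the laws are non-atomic and $Q_1$ is smooth, $\mathcal X$ projects onto $\C^3$, and $\dim\mathcal Y\ge2$. If $\mathcal X=\C^4$, two independent vectors of $\mathcal Y$ could be completed to a basis from $\mathcal X$. So $\mathcal X$ is the graph of a linear form, which we call $-r$.

If $\mathcal Y\not\subset\mathcal X$, a vector of $\mathcal Y\setminus\mathcal X$ and a non-zero vector of $\mathcal X\cap\mathcal Y$ could again be completed to a basis from $\mathcal X$. So $\mathcal Y\subset\mathcal X$. For $W=X,Y$ this means that, in the sense of distributions,
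\[
\partial\big(P_W^{1/2}\mu_W\big)=r(\bw)P_W^{-1/2}\mu_W,\qquad\text{that is,}\qquad \partial(\mu_W/\varphi_W)=0 .
\]

In the real case $\mu_W$ is thus locally a constant multiple of $\varphi_W\,dw$. Positivity forces $r(\bx)$ to be real on an interval, so $r$ is real. In the planar case $\mu_W/|\varphi_W|^2$ is a real distribution killed by $\partial$, so it is locally constant.

The same argument for $F^{-1}$ describes $\mu_U$ and $\mu_V$, with some form $\tilde r$ in place of $-r$. Compare this with \eqref{ratio} on an open set where the densities are positive. We find that $\big|\exp\int(r+\tilde r)(\bu)\,du/P_U\big|$ is constant, so $\tilde r=-r$.
\end{proof}

\subsection{Supports and jumps in the real case}\label{supp}
The support $S_W\subset K_W$ of $\mu_W$ is the closure of a union of arcs. We call it \emph{full} if it equals $K_W$. Otherwise it has a positive even number of boundary points, all in $\Sigma$. By means of $\iota_y,\iota_v,\jmath_x,\jmath_u^{-1}$ we see that $S_X$ is full if and only if $S_U$ is, and that $S_Y$ is full if and only if $S_V$ is. From \eqref{dual} and the Cauchy-Schwarz inequality we get:
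\begin{equation}\label{CS}
\text{if $P_X$ has a real multiple zero, then $S_X$ is not full.}
\end{equation}
The same holds for $Y$ when $Q_2$ is smooth.

Since $r$ is real, a branch of $|\varphi_W|$ is single-valued in a punctured disc around a real point $p\in\Sigma$. Relative to such a branch, $c_W$ has values $c_W^+,c_W^-$ on the two sides of $p$. We say that $W$ \emph{jumps} at $p$ if they differ. Every boundary point of $S_W$ is a jump. As in Section \ref{abel}, near any real point where $F$ is holomorphic we have
\begin{equation}\label{cc}
c_X(x)\,c_Y(y)=c\cdot c_U(u)\,c_V(v)\quad\text{a.e.},
\end{equation}
with a single constant $c>0$. The same holds for $F^{-1}$.

A \emph{node} is a real point $p\in\Sigma$ at which $Q_1\cup Q_2$ has exactly two branches, crossing transversally. It is an $XV$-node if the branches lie on $C_X$ and $C_V$, a $YU$-node if they lie on $C_Y$ and $C_U$, and a $YV$-node if $p=o$. When $Q_2$ is smooth, every node is of both of the first two kinds. The two tangents at $p$ divide the real lines through $p$ into two closed \emph{sectors}.

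\begin{lemma}\label{node}
Let $p$ be an $XV$-node with $p\in S_X\cup S_V$.
\begin{enumerate}
\item[(a)] We have $p\in S_X\cap S_V$ and $\pi_p(S_Y)=S_U$.
\item[(b)] $X$ jumps at $p$ if and only if $V$ does, and $p\in\partial S_X$ if and only if $p\in\partial S_V$.
\item[(c)] If $X$ jumps at $p$, then $S_Y$ and $S_U$ lie in one sector at $p$.
\end{enumerate}
The same holds for the other two kinds of nodes, with the letters permuted.
\end{lemma}

\begin{proof}
For general real $y$, the map $F$ is holomorphic near $(p,y)$, with $F(p,y)=(\pi_py,p)$. As $x$ crosses $p$, so does $v$. The sides of $p$ on the two branches are thereby paired, and the pairing is reversed when the line $py$ passes to the other sector. So \eqref{cc} gives
\[
c_X^\pm\,c_Y(y)=c(y)\,c_U(\pi_py)\,c_V^\pm,\qquad c(y)>0,
\]
for $y$ in one sector, and the same with $c_V^\mp$ for $y$ in the other. All the assertions follow.
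\end{proof}

\begin{proposition}\label{arcs}
Either all four supports are full and there are no jumps, or each support is the closure of a single arc.
\end{proposition}

\begin{proof}
\emph{Case 1: $Q_2$ is smooth.} If $S_X$ and $S_Y$ are full, then by \eqref{CS} all real points of $\Sigma$ are nodes. By Lemma \ref{node}(b),(c) there are no jumps.

Otherwise we may assume that $S_X$ is not full. A node $p\in\partial S_X$ does not belong to $S_Y$. Indeed, $p$ is not interior to $S_Y$ by (c), because $K_Y$ meets both sectors near $p$. Nor is it in $\partial S_Y$, by (a), because the image of $p$ under $\pi_p\colon C_Y\to C_U$ is regular.

Together with \eqref{CS} for $Y$, this shows that $S_Y$ is not full either. By symmetry, a node in $\partial S_Y$ does not belong to $S_X$. Each of the two boundaries has at least two points, and the total intersection multiplicity of the conics is four. Only three configurations remain:
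\begin{itemize}
\item four nodes, two in $\partial S_X$ and the other two in $\partial S_Y$;
\item a tangency point in both boundaries, and two nodes, one in each boundary;
\item two tangency points, each in both boundaries.
\end{itemize}
In each of them $S_X$ and $S_Y$ are closures of single arcs. The same argument applies to $F^{-1}$.

\emph{Case 2: $Q_2$ is a pair of lines and $S_Y$ is full.} Projection from a regular point of $S_X$ maps $K_Y$ onto $K_U$, so all supports are full. A multiple zero of $P_X$ would be $o$ or a point of tangency with one of the lines, so it would be real. By \eqref{CS}, $Q_1\cap Q_2$ thus consists of four distinct points. If none of them is real, each circle has only one arc and we are done.

Otherwise $K_X$ meets both sectors at $o$. Lemma \ref{node}(b),(c) then excludes all jumps, except those of $U$ at $XV$-nodes and of $X$ at $YU$-nodes. For an $XV$-node $p$, choose regular real $x,y$ collinear with $p$, so that $F(x,y)=(p,p)$. In \eqref{cc} near $(x,y)$ the factors $c_X,c_Y,c_V$ are positive constants, while $u$ takes values on both sides of $p$. So $U$ does not jump at $p$. The $YU$-nodes are handled by $F^{-1}$.

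\emph{Case 3: $Q_2$ is a pair of lines and $S_Y,S_V$ are not full.} Each of $K_Y,K_V$ has at most three singular points, so $S_Y$ and $S_V$ are intervals. Choose endpoints $p$ of $S_Y$ and $p'$ of $S_V$, both different from $o$.

Assume first that neither line is tangent to $Q_1$. Then $p$ and $p'$ are nodes, and $S_X=\pi_p(S_V)$ is an interval. It lies in a sector at $p$, so its interior avoids $C_Y\cap Q_1$. Its interior also avoids $C_V\cap Q_1$. Indeed, if $o$ is a node in $\partial S_V$, then $S_X$ lies in a sector at $o$. If not, every node of $C_V\cap Q_1$ is in $\partial S_V$, hence in $\partial S_X$.

So $S_X$ is the closure of one arc. So is $S_V$, because $\pi_p\colon C_V\to C_X$ sends singular points to singular points. The supports $S_U$ and $S_Y$ are handled by $F^{-1}$.

Assume now that one of the lines, say $C_Y$, is tangent to $Q_1$. Then $p$ is the point of tangency, $o$ is a node, and $S_Y$ is the closure of an arc with endpoints $p$ and $o$. By \eqref{CS}, $S_X$ and $S_U$ are not full. If $C_V$ is tangent too, each circle has just two arcs and we are done.

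Otherwise $p'$ is a node. Then $S_U=\pi_{p'}(S_Y)$ and $S_X=\pi_o(S_U)$ are intervals with endpoint $p$, and they lie in a sector at $o$. So their interiors contain no singular point. The point $o$ lies in $\partial S_V$, and by (a),(b) no $XV$-node is interior to $S_V$. This completes the proof.
\end{proof}

\subsection{Completion of the proof}\label{end}
In the planar case $C_W\setminus\Sigma$ is connected, so Proposition \ref{local} gives (D). In the real case the first alternative of Proposition \ref{arcs} is (C).

In the second alternative, let $S_W$ be the closure of the arc $I_W$. The interior of $S_U$ is $I_U$. Indeed, this could fail only if $S_U$ were full and $K_U$ had exactly one singular point, and \eqref{CS} excludes that.

For $(x,y)\in I_X\times I_Y$, the set $\iota_y(I_X)$ is open in $K_U$ and contained in $S_U$, so $u\in I_U$. Then the line $xy$ misses $\Sigma$, so $v$ is a regular point of $S_V$, that is, $v\in I_V$. The same holds for $F^{-1}$. Hence $F(I_X\times I_Y)=I_U\times I_V$, and (B) holds. Theorem \ref{main} is proved. \qed

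\section{Special cases and singular values}\label{special}

\subsection{\texorpdfstring{The map $F^{(\alpha,\beta)}$}{The top map of the hierarchy}}
Let $\alpha\ne\beta$ be non-zero complex numbers. The exchange $(x,u,\alpha)\leftrightarrow(y,v,\beta)$ preserves \eqref{Fab}, so we may assume $\alpha\ne1$. Put
\[
q^{(\gamma)}(z)=z_1(z_1-z_2-z_3)+\gamma z_2z_3,\qquad q_1=q^{(\alpha)},\quad q_2=q^{(\beta)}.
\]
These conics meet at $p_1=(1:1:0)$, $p_2=(0:0:1)$, $p_3=(1:0:1)$ and $p_4=(0:1:0)$. The second is a pair of lines exactly when $\beta=1$. The vectors
\begin{align*}
\bx&=-(1+\alpha x,\ 1+x,\ -x(1+\alpha x)),&\by&=(1+\beta y,\ -y(1+\beta y),\ 1+y),\\
\bu&=(1+\alpha u,\ -u(1+\alpha u),\ 1+u),&\bv&=-(1+\beta v,\ 1+v,\ -v(1+\beta v))
\end{align*}
satisfy \eqref{norm}, and
\[
P_X=(\alpha-\beta)\,x(1+x)(1+\alpha x),\qquad P_Y=(\beta-\alpha)\,y(1+y)(1+\beta y).
\]
The values $x^{(i)}$ and $y^{(i)}$ represent $p_i$, except that $y^{(1)}=y^{(2)}$ represents $o$ when $\beta=1$.

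As noted in \cite[Section 2]{KLPW}, the map \eqref{Fab} satisfies
\begin{gather*}
\tfrac{xy}{(1+x)(1+y)}=\tfrac{uv}{(1+u)(1+v)},\qquad
\tfrac{\alpha x}{(1+\alpha x)(1+y)}=\tfrac{\beta v}{(1+u)(1+\beta v)},\qquad
\tfrac{\beta y}{(1+x)(1+\beta y)}=\tfrac{\alpha u}{(1+\alpha u)(1+v)}.
\end{gather*}
The logarithmic differentials of these relations are the three components of \eqref{ab}. So $\bu$ and $\bv$ lie in the span of $\bx$ and $\by$. Since $u$ depends on $y$ and $v$ depends on $x$, it follows that $F=F^{(\alpha,\beta)}$. Writing the coefficients of $r$ as $(\beta-\alpha)\big(b-a,\ a+\lambda-\frac12,\ a-\lambda-\frac12\big)$, we obtain
\[
\varphi_X\propto\psi_{\lambda,\alpha},\qquad\varphi_Y\propto\psi_{-\lambda,\beta},\qquad\varphi_U\propto\psi_{-\lambda,\alpha},\qquad\varphi_V\propto\psi_{\lambda,\beta}.
\]

\begin{proof}[Proof of Theorem \ref{real}]
Case (D) cannot occur for real variables, and in (B) and (C) the real points must be the usual ones. Case (A) is (i). Case (C) is (iii), the stated inequalities being the conditions for integrability.

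In case (B) the arcs $I_X,I_Y$ are matched. For $\beta\ne1$ this is the first configuration of Case 1 in the proof of Proposition \ref{arcs}. For $\beta=1$ it follows from the relation $S_X=\pi_p(S_V)$ and Lemma \ref{node}(b) in Case 3. Indeed, either $\partial S_Y=\{p_3,p_4\}$ and $\partial S_X=\{p_1,p_2\}$, or, up to exchanging $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$, we have $\partial S_Y=\{p_3,o\}$ and $\partial S_X=\{p_1,p_4\}$.

It remains to show that $F$ maps a matched pair onto a product of arcs. Every permutation of $p_1,\dots,p_4$ is induced by a real projective map, which preserves the pencil of conics. For $\beta\ne1$ we may thus assume $\{i,j\}=\{1,2\}$. Then $I=J=(0,\infty)$ and $\alpha,\beta>0$, and \eqref{Fab} is an involution of $I\times J$.

For $\beta=1$ we use only the two exchanges above, which preserve each line. One further case remains, namely $I=\{x:-1<\alpha x<0\}$ with $-1\notin I$, and $J=(-1,0)$. The function $h(x)=(1+\alpha x)/(1+x)$ maps $I$ onto $(0,1)$, and
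\[
\alpha u=y\,h(x),\qquad v=\frac{\alpha x}{h(u)},\qquad 1+v=\frac{(1+y)(1+\alpha x)}{1+\alpha u}.
\]
So the involution $F$ maps $I\times J$ into, and hence onto, itself.
\end{proof}

Theorem \ref{old} follows. For positive data (iii) is impossible, and (ii) gives the $\mathrm{GB}_{II}$ laws. In (i), a non-Dirac $X$ would occupy both intersection points of the line with $Q_1$, and so would $U$. But the point of $Q_1$ with $x>0$ has coordinate $u=-(1+x)/(1+\alpha x)<0$, whereas $U>0$.

\begin{corollary}
Let $\alpha\ne\beta$ be non-zero complex numbers. The solutions \textup{(D)} for $F^{(\alpha,\beta)}$ are the laws on $\C$ with densities proportional to $|\psi_{\lambda,\alpha}|^2$ and $|\psi_{-\lambda,\beta}|^2$, where $a,b,\lambda$ are real and satisfy the inequalities of Theorem \ref{real}\textup{(iii)}. Solutions \textup{(B)} and \textup{(C)} can exist only if $\alpha$ and $\beta$ lie together on one of the curves $\operatorname{Im}\gamma=0$, $|\gamma|=1$, $|\gamma-1|=1$, $\operatorname{Re}\gamma=\frac12$.
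\end{corollary}

\begin{proof}
The moduli are single-valued exactly when $a,b,\lambda$ are real, and the inequalities again express integrability. The conjugation of a real frame permutes the points $p_i$ by an involution or the identity. The parameter $\gamma$ of the pencil is a cross-ratio of these points. So $\bar\gamma$ equals one of $\gamma$, $1/\gamma$, $\gamma/(\gamma-1)$, $1-\gamma$, with the same choice for $\gamma=\alpha$ and $\gamma=\beta$.
\end{proof}

\subsection{\texorpdfstring{The five families of subclass $[2:2]$}{The five families of subclass [2:2]}}
The families $F_I,\dots,F_V$ of \cite{ABS} correspond to the intersection multiplicities $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$ and $(4)$ of two smooth conics.

\begin{corollary}
For regular $X,Y$, and up to M\"obius changes of variables, the solutions other than \textup{(A)} can only be:
\begin{itemize}
\item for $F_I$, the $\mathrm{GB}_{II}$ laws and the laws \textup{(C)} and \textup{(D)};
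\item for $F_{II}$, the Kummer laws, with densities proportional to $w^{c_1}(1+w)^{c_2}e^{c_3w}$ on $(0,\infty)$;
\item for $F_{III}$, the GIG laws, with densities proportional to $w^{c_1}e^{c_2w+c_3/w}$ on $(0,\infty)$, and the von Mises laws on the unit circle.
\end{itemize}
For $F_{IV}$ and $F_V$ the only solutions are \textup{(A)}.
\end{corollary}

\begin{proof}
By \eqref{dual} and the Cauchy-Schwarz inequality, (D) makes $1/|P_X|$ locally integrable in the plane. So (D) occurs only for $F_I$.

If the supports are not full, we are in one of the three configurations of Case 1 in Proposition \ref{arcs}. Send $I_W$ to $(0,\infty)$ so that $P_W$ becomes a multiple of $w(1+w)(1+\gamma w)$, $w(1+w)$ or $w^2$. Partial fractions then give the three densities.

By \eqref{CS}, full supports occur only for $F_I$, or for $F_{III}$ with conjugate tangency points. In the latter case send these points to $0$ and $\infty$, and $K_W$ to the unit circle. The density in $w=e^{i\theta}$ is then proportional to $\exp(c_1\theta+c_2\cos\theta+c_3\sin\theta)$, and single-valuedness gives $c_1=0$.
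\end{proof}

\subsection{Atoms at singular points}
For two smooth conics, $F(x,y)$ is defined whenever $x\ne y$. Together with Theorem \ref{main}, the next result therefore solves the problem for subclass $[2:2]$ whenever $F(X,Y)$ makes sense. We may take $X,Y$ non-Dirac, since otherwise one of $U,V$ is a function of the other.

\begin{proposition}
Let $Q_2$ be smooth. Let $X\in Q_1$ and $Y\in Q_2$ be independent and non-Dirac, with $\P(X=Y)=0$, and suppose that one of them charges $\Sigma$. Then $U$ and $V$ are independent if and only if, possibly after exchanging the two conics, $X\in\Sigma$ a.s. and the law of $\pi_p(Y)$ is the same for all atoms $p$ of $X$.
\end{proposition}

\begin{proof}
If $X\in\Sigma$ a.s., then $V=X$ and $U=\pi_X(Y)$, and the equivalence is clear. So let $U,V$ be independent, and suppose that neither $X$ nor $Y$ lies in $\Sigma$ almost surely. We derive a contradiction.

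Let $p\in\Sigma$. One of $X,Y$ has no atom at $p$, say $Y$. Then a.s. $\{V=p\}=\{X=p\}\cup\{U=p\}$, and this is the event that the line $XY$ contains $p$. Its probability is less than one, for otherwise $X$ would determine $Y$ on $\{X\ne p\}$. Independence of $U$ and $V$ now gives $\P(U=p)=0$. Hence, for every $p\in\Sigma$, almost surely
\[
\{X=p\}=\{V=p\},\qquad\{Y=p\}=\{U=p\}.
\]

We may assume that $\P(X=p)>0$ for some $p\in\Sigma$. Conditioning on $\{X,Y\notin\Sigma\}=\{U,V\notin\Sigma\}$ produces a solution with four regular variables. Conditioning instead on $\{X=p,\,Y\notin\Sigma\}=\{V=p,\,U\notin\Sigma\}$ shows that, for this solution, $U$ and $\pi_p(Y)$ have the same law. We check that no case of Theorem \ref{main} allows this.

In (A), the fixed line would contain $Y$ and $\pi_p(Y)$, and hence $p$. Then $U=p$ would not be regular.

In (B) and (C) the point $p$ is real, since it lies on infinitely many real lines. In (C) and (D) it is a transversal intersection point, so $\pi_p(p)$ is regular. The density of $Y$ is then bounded above and below near $p$. By \eqref{dual} the density of $V$ has order $|w-p|^{-1}$ in (C) and $|w-p|^{-2}$ in (D), which is not integrable.

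In (B), suppose first that $p\in\partial I_X$. The maps $\iota_y\colon\overline{I_X}\to\overline{I_U}$, $y\in I_Y$, are strictly monotone, all in the same direction. So $U=\iota_Y(X)$ always lies strictly on the same side of $\pi_p(Y)=\iota_Y(p)$, and the two laws differ. If $p\notin\partial I_X$, the three configurations of Case 1 show that $p$ is a node in $\partial I_Y$. Since $\pi_p(p)$ is regular, $\pi_p(I_Y)\ne I_U$.
\end{proof}

\subsection{Discussion of known results}
The $\mathrm{GB}_{II}$, Kummer and GIG models of \cite{SU}, characterized on $(0,\infty)$ in \cite{KLPW,KW,LW}, are instances of (B). The three additional rectangles considered in \cite{G}, for $\alpha,\beta>1$, are matched pairs. For them Theorem \ref{real} removes the density assumption. It also shows that no other supports occur, apart from those in (i) and (iii).

Theorem \ref{main} has two limitations. First, when $Q_2$ is a pair of lines we have not classified the laws that charge $\Sigma$. Second, one conic must be smooth, and this assumption cannot be dropped. Four concurrent lines in harmonic position give the map $(x+y,x-y)$. It preserves the independence of two identically distributed planar Gaussian vectors, and their densities are not squared moduli of holomorphic functions. Matrix versions, such as that of \cite{LPW}, are a separate problem which we do not address.

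\end{document}
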